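\documentclass[twocolumn,amsmath,amssymb,floatfix]{revtex4}

\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\epsilon}
\newcommand{\half}{\tfrac{1}{2}}

\begin{document}

\title{Local existence of horizons in rough spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strictly stable marginally outer trapped surface in a smooth spacetime is
known to evolve into a horizon. We prove the same for vacuum metrics of class
$H^s$ in the whole range $s>3/2$ above the scaling exponent, and more
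generally whenever the connection and the Ricci tensor have suitable traces on
nearby surfaces. Impulsive waves may cross the surface. The horizon is unique,
of class $C^1$, and locally achronal under the null energy condition. In vacuum
it depends in a Lipschitz manner on the metric, and its lifespan is controlled
by rough norms and the principal eigenvalue. If only the dominant energy
condition is imposed, these results already fail at $s=5/2$.
\end{abstract}

\maketitle

The boundary of an evolving black hole is usually described by a marginally
outer trapped surface (MOTS) in each leaf $\Sigma_t$ of a spacelike foliation.
Such surfaces make up the dynamical and trapping horizons of \cite{AK,SH}. The
description rests on a theorem of Andersson, Mars and Simon \cite{AMS05}. In a
smooth spacetime, a strictly stable MOTS propagates to the neighbouring leaves
and sweeps out a hypersurface, called a horizon, which is locally achronal if
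the null energy condition holds.

Solutions of Einstein's equations are often controlled only in much weaker
norms. The vacuum Cauchy problem is solved in $H^s$ for $s>2$ \cite{KR,ST}, and
the time of existence can be estimated from the $L^2$ norm of the curvature,
which corresponds to $s=2$ \cite{KRS}. Initial data exist for every $s$ above
the scaling exponent $3/2$ \cite{Max}. Impulsive waves \cite{LR} have a
discontinuous connection. The proof in \cite{AMS05} applies to none of these
classes as a whole. It differentiates the null expansion with respect to the
surface, and so evaluates second derivatives of the metric on a surface. On the
Sobolev scale this requires $s>5/2$.

In this Letter we show that the field equations save a full derivative. We work
on $M=I\times\Sigma$ with $\Sigma_t=\{t\}\times\Sigma$. Surfaces are closed,
connected, two-sided hypersurfaces of a leaf. They have dimension $d\ge2$, so
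that $d=2$ is the physical case, and they are embedded unless stated otherwise.
Put
$$
E^s=C^0(I;H^s_{\rm loc})\cap C^1(I;H^{s-1}_{\rm loc}).
$$
For $d<p<\infty$, a continuous metric $g$ is called $p$-regular at a surface
$S$ if $\partial g$ has $L^p$ traces and $\Ric$ has $L^{p/2}$ traces which vary
continuously on surfaces near $S$ (see Definition \ref{def:reg}). Nothing is
required of the Weyl tensor. For suitable $p$ this class contains
\begin{itemize}
\item[(a)] vacuum metrics in $E^s$ with $s>(d+1)/2$, and likewise those with
$\Ric$ quadratic in fields of class $C^0(I;H^{s-1}_{\rm loc})$, as in
Einstein--Maxwell theory;
\item[(b)] $C^1$ metrics with continuous Ricci tensor;
\item[(c)] Lipschitz metrics for which $\partial g$ and $\Ric$ are bounded, and
continuous off finitely many $C^1$ hypersurfaces transversal to $S$.
\end{itemize}
The stability operator and the notions of stability make sense in this class
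(see Definition \ref{def:stable}).

\begin{theorem}\label{thm1}
Let $S\subset\Sigma_0$ be a MOTS of class $W^{2,p}$ at which $g$ is
$p$-regular. Assume that $S$ is strictly stable or, more generally, that its
stability operator is injective.

Then $S$ lies in a $C^1$ horizon $\cH$ transversal to the foliation. The leaves
$S_t=\cH\cap\Sigma_t$, $|t|<\eps$, are MOTS which vary continuously in
$W^{2,p}$, and $S_t$ is the only MOTS of $\Sigma_t$ in a fixed $C^1$
neighbourhood of $S$. If $S$ is strictly stable, so are the $S_t$.
\end{theorem}

Let $l$ be the outgoing null normal, $\chi$ its second fundamental form, and
$W=|\chi|^2+\Ric(l,l)$.

\begin{theorem}\label{thm2}
Let $g$ be $p$-regular at the $W^{2,p}$ MOTS $S\subset\Sigma_0$, and let the
null energy condition hold almost everywhere.
\begin{itemize}
\item[(i)] If $S$ is strictly stable, $\cH$ is locally achronal. It is null
along those leaves on which $W\equiv0$, and spacelike at every point of the
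other leaves.
\item[(ii)] If $S$ is marginally stable and $W\not\equiv0$ on $S$, then $S$ lies
in a spacelike $C^1$ hypersurface which is tangent to $\Sigma_0$ along $S$ and
is foliated by MOTS lying in the $\Sigma_t$.
\end{itemize}
\end{theorem}

The third result gives new information even for smooth spacetimes. In it,
$p=p(s,d)$ is the exponent from (a), $\lambda$ is the principal eigenvalue of
the stability operator, and $\|\cdot\|_s$ is the $E^s$ norm on a fixed compact
neighbourhood of $S$ in $M$.

\begin{theorem}\label{thm3}
Consider vacuum metrics in $E^s$, $s>(d+1)/2$, for which the $\Sigma_t$ are
spacelike.
\begin{itemize}
\item[(i)] Let $S\subset\Sigma_0$ be a strictly stable MOTS of $g$. There are
$\eps,C>0$ such that every $\hat g$ with $\|\hat g-g\|_s<\eps$ has a horizon
near $S$ with strictly stable leaves for $|t|<\eps$. The graph functions of the
two horizons satisfy
$$
\|\hat f(t)-f(t)\|_{W^{1,p}}\le C\|\hat g-g\|_s .
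$$
\item[(ii)] Let $d=2$. Fix a set of such metrics which is compact in $E^s$, a
compact set $\mathcal K\subset M$, and $\lambda_0>0$. There is $T>0$ such that,
for each of these metrics, every immersed MOTS in
$\mathcal K\cap\Sigma_{t_0}$ with $\lambda\ge\lambda_0$ lies in an immersed
horizon with strictly stable leaves for $|t-t_0|<T$.
\end{itemize}
\end{theorem}

By (ii), a horizon can be continued for as long as its leaves stay in a compact
set and $\lambda$ stays above a positive constant. By the Arzel\`a--Ascoli
theorem, the compactness assumed in (ii) follows from a bound in $E^{s'}$ with
$s'>s$, a bound on $\partial_t^2g$ in any negative Sobolev norm, and uniform
nondegeneracy of the metrics and of the foliation. In particular, bounds at the
$H^2$ level control the lifespan.

The theorem of \cite{AMS05} has been extended in several directions. In
\cite{AMS08} it is completed by a continuation result, based on curvature
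estimates of Andersson and Metzger \cite{AM10} which involve the supremum of
the ambient curvature. Marginally stable MOTS with $W\not\equiv0$ are treated
in \cite{AMMS}. That invertibility of the stability operator can replace
stability is emphasized in \cite{PK}, and the bifurcations which occur when it
fails are studied in \cite{BCO}. The weakest regularity that we have found
stated for these constructions is $C^{2,\gamma}$, in \cite{AMMS}. Barrier
methods \cite{AM09,Eich} give a MOTS in each leaf, but not uniqueness or
continuity in $t$. At low regularity, Maxwell \cite{MaxAH} constructs data with
a prescribed marginally trapped boundary, and Luk and Moschidis \cite{LM} use
trace estimates to exclude trapped surfaces from data which are small in
$B^{3/2}_{2,1}$. Both results concern a single slice.

Our starting point is the standard formula for the stability operator. As in
the argument of Schoen and Yau \cite{SY}, it contains curvature only through
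the Einstein tensor and the scalar curvature of $S$, and the latter is a
divergence up to quadratic terms. We show that, as a result, the expansion is
differentiable if it is measured in $W^{-1,p}$, although as a map into $L^p$ it
is in general only continuous. The usual implicit function theorem cannot
absorb this loss, and we replace it by a degree argument. Two examples at the
end of the Letter show that an energy condition cannot replace the hypothesis
on $\Ric$, and that the exponent $3/2$ cannot be included.

We now fix notation. Choose smooth coordinates $(r,x)$ on a tubular
neighbourhood in $\Sigma$ in which $S$ is a graph $r=f_0(x)$, with $r$
increasing outward. We use $x$ to identify all graphs with one smooth manifold,
again called $S$. On it, $\partial$ and $\dv$ refer to a fixed smooth metric.
The pair $z=(t,f)$ stands for the graph of $f$ in $\Sigma_t$. Let $\cU$ be a
small ball about $z_0=(0,f_0)$ in $Y=\R\times C^1(S)$. For $y\in\R^2$ we write
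$z+y=(t+y_0,f+y_1)$.

\begin{definition}\label{def:reg}
A locally integrable function $u$ {\bf has $L^q$ traces} if there is a
continuous map $z\mapsto u[z]$ from $\cU$ to $L^q(S)$ such that, for each $z$,
$$
u[z+y](x)=u(t+y_0,f(x)+y_1,x)
$$
for almost all $(y,x)$ with $z+y\in\cU$. A Lorentzian metric
$g\in C^0\cap W^{1,2}_{\rm loc}$ with $dt$ timelike is {\bf $p$-regular} at $S$
if $\partial g$ has $L^p$ traces and the distribution $\Ric$ is a function with
$L^{p/2}$ traces.
\end{definition}

Here $\Ric$, schematically $\partial\Gamma+\Gamma\Gamma$, is defined as in
\cite{GeTr}. Fubini's theorem and continuity in $y$ have three consequences.
Inequalities which hold almost everywhere in $M$ pass to every graph. The trace
on an open subset of $S$ depends only on the values of $f$ there. Finally, the
restriction of $g$ to a graph lies in $W^{1,p}$ and obeys the chain rule.

Case (b) above is immediate. Case (c) follows by dominated convergence, since
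the hypersurfaces meet each graph from $\cU$ in a null set. For (a), flatten
the graph by $(r,x)\mapsto(r-f(x),x)$. These maps are uniformly bi-Lipschitz,
hence uniformly bounded on $W^{1,q}$ and on $H^\mu$, $0\le\mu\le1$. If $d=2$ we
may suppose $s\le2$, and the trace maps $H^{s-1}$ to $H^{s-3/2}\subset L^p$
with $p=4/(5-2s)>2$. If $d\ge3$, then $H^{s-1}\subset W^{1,q}$ locally for some
$(d+1)/2<q<d+1$, and the trace lies in $L^p$ with $p=dq/(d+1-q)>d$. Thus
\begin{equation}\label{trace}
\|u[z]\|_{L^p}\le C\sup_t\|u(t)\|_{H^{s-1}},
\end{equation}
uniformly over graphs of bounded slope. Approximating $u$ by smooth functions
gives continuity in $z$.

Now let $f\in W^{2,p}$. We say that a quantity on the graph has {\bf degree}
$k$ if it is a polynomial of degree at most $k$ in $\partial^2f$ and
$(\partial g)[z]$, with coefficients smooth in $x$, $\partial f$ and $g[z]$.
Quantities of degree $0$, $1$ and $2$ depend continuously on
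$z\in\R\times W^{2,p}$, with values in $W^{1,p}$, $L^p$ and $L^{p/2}$
respectively. The derivative of a quantity of degree $0$ has degree $1$.

The lapse $\alpha$, the future unit normal $n$ of $\Sigma_t$, the outward unit
normal $m$ in $\Sigma_t$, the vector $l=n+m$, the induced metric $h$ and the
function $b=g(\partial_r,m)>0$ have degree $0$. The form $\chi$, its trace
$\theta$ and the torsion $\zeta_A=g(m,\nabla_An)$ have degree $1$. As a
function of the graph, $\theta$ takes the form
\begin{equation}\label{theta}
\Theta(z)=-a(z)\cdot\partial^2f+e(z),\qquad a=b\,h^{-1},
\end{equation}
where $a:\cU\to C^0$ and $e:\cU\to L^p$ are continuous in the topology of $Y$.
A MOTS is a solution of $\Theta(z)=0$.

The stability operator of \cite{AMS05} is
\begin{align}\label{L}
L\psi={}&-\Delta_h\psi+2\zeta^AD_A\psi+\big(\half R_h+D_A\zeta^A\nonumber\\
&-|\zeta|^2-\half|\chi|^2-G(l,n)\big)\psi ,
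\end{align}
where $D$ and $R_h$ are the connection and scalar curvature of $h$, and $G$ is
the Einstein tensor. We use this expression on every graph. Both $R_h$ and
$D_A\zeta^A$ are of the form $\dv(\text{degree }1)+(\text{degree }2)$. By the
product rule we can therefore write (\ref{L}) as
\begin{equation}\label{adm}
\psi\mapsto-\dv(A\,\partial\psi+B\psi)+B'\cdot\partial\psi+V\psi ,
\end{equation}
where $A=h^{-1}$, the fields $B,B'$ have degree $1$, and $V+G(l,n)$ has degree
$2$. This defines $L$ for $p$-regular metrics.

Call an operator (\ref{adm}) {\bf admissible} if $A$ is continuous, symmetric
and positive definite, $B,B'\in L^p$ and $V\in L^{p/2}$. Since $p>d$, the
inclusions $W^{1,p}\subset C^0$ and $L^{p/2}\subset W^{-1,p}$ are compact. So
admissible operators map $W^{1,p}$ to $W^{-1,p}$, and their lower order terms
are compact. In the corresponding operator norm, $L$ depends continuously on
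$z\in\R\times W^{2,p}$.

\begin{definition}\label{def:stable}
An admissible operator $P$ is {\bf positive} if there is $\phi\in W^{1,p}$,
$\phi\ge0$, for which the distribution $P\phi$ is nonnegative and nonzero. A
MOTS is {\bf strictly stable} if $L$ is positive, and {\bf marginally stable}
if $L\phi=0$ for some $\phi\ge0$, $\phi\not\equiv0$. We put
$\lambda=\sup\{\mu\in\R: L-\mu\text{ is positive}\}$.
\end{definition}

For smooth metrics, strictly stable means ``strictly stably outermost'' in the
sense of \cite{AMS05}, and $\lambda$ is the principal eigenvalue. The linear
theory carries over as follows.

\begin{lemma}\label{lem:lin}
Let $P$ be admissible and $\psi\in W^{1,p}$.
\begin{itemize}
\item[(i)] $P$ is Fredholm of index zero.
\item[(ii)] If $\psi\ge0$ and $P\psi\ge0$ on a connected open set, then
$\psi>0$ or $\psi\equiv0$ on that set.
\item[(iii)] If $P$ is positive, it is invertible, and $P\psi\ge0$ implies
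$\psi>0$ or $\psi\equiv0$. Admissible operators close to $P$ in norm are
positive.
\end{itemize}
\end{lemma}

\begin{proof}
By the $L^p$ theory for continuous coefficients \cite{GM}, the operator
$1-\dv A\,\partial$ is an isomorphism from $W^{1,p}$ to $W^{-1,p}$. This gives
(i). Part (ii) follows from the weak Harnack inequality
$\|\psi\|_{L^1}\le C\inf\psi$ for nonnegative supersolutions on small interior
balls, which holds for $B,B'\in L^p$, $V\in L^{p/2}$, $p>d$ \cite{Tr}.

For (iii), take $\phi$ as in Definition \ref{def:stable}. By (ii), $\phi>0$.
Suppose that $P\psi\ge0$ and $\min(\psi/\phi)=-c<0$. Then $\psi+c\phi$ is a
nonnegative supersolution with a zero, so it vanishes. This contradicts
$P\psi+cP\phi\ne0$. Hence $\psi\ge0$, and (ii) applies. Using this for
$\pm\psi$ shows that $P$ is injective, and so invertible by (i). Finally
$P^{-1}1>0$, which is an open condition on $P$ and implies positivity.
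\end{proof}

Next we vary the graph in the direction $w=(\tau,\beta)$. Decompose
\begin{equation}\label{dec}
\tau\partial_t+\beta\partial_r=\alpha\tau\,l+\psi\,m+X,\qquad
\psi=b\beta+b_0\tau ,
\end{equation}
with $X$ tangent to the graph and $b_0=g(\partial_t,m)-\alpha$. For a smooth
metric and a smooth graph, the derivative of $\Theta$ is (see \cite{RN} and
Lemma 3.1 of \cite{AMS08})
\begin{equation}\label{var}
\cD(z)w=L\psi-\alpha\tau W+X(\theta)+\theta\,(c_1\psi+c_2\tau).
\end{equation}
Here $c_1=\operatorname{tr}K-\theta/2$, where $K$ is the second fundamental form
of $\Sigma_t$, and $c_2=\alpha g(l,\nabla_ln)$. We use only that $c_1$ and $c_2$
have degree $1$.

Writing $X(\theta)=\dv(\theta X)-\theta\dv X$, we take (\ref{var}) as the
definition of $\cD(z):\R\times W^{1,p}\to W^{-1,p}$ for $p$-regular metrics.
This operator is norm continuous in $z\in\R\times W^{2,p}$, and its restriction
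to $\tau=0$ is admissible. It is not yet clear that it is the derivative of
$\Theta$, because smoothing $g$ destroys the field equations. The next lemma
settles this.

\begin{lemma}\label{lem:mv}
For $W^{2,p}$ graphs $z,z'\in\cU$ and $w=z'-z$,
\begin{equation}\label{mv}
\Theta(z')-\Theta(z)=\int_0^1\cD(z+vw)\,w\,dv\quad\text{in }W^{-1,p}.
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume that both graphs are smooth. Replace $z,z'$ by
$z+y,z'+y$, pair the difference of the two sides of (\ref{mv}) with a smooth
function on $S$, and call the result $Q_g(y)$. It is continuous in $y$. So it
suffices to show that $\int\rho\,Q_g\,dy=0$ for every smooth $\rho$ supported
near $0\in\R^2$.

For each graph $(t,f)$ on the segment from $z$ to $z'$, the map
$(y,x)\mapsto(t+y_0,f(x)+y_1,x)$ is a smooth change of variables. By
Definition \ref{def:reg} and the form of (\ref{adm}) and (\ref{var}), the
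average $\int\rho\,Q_g\,dy$ is therefore a spacetime integral
\begin{equation}\label{avg}
\int F_0(g)+F_1(g)\partial g+F_2(g)\partial g\,\partial g+F_3(g)\Ric .
\end{equation}
The $F_i$ are fixed smooth functions of the point and of the value of $g$
there, with compact support in the point.

Take smooth metrics $g_j\to g$ locally in $C^0\cap W^{1,2}$. Formula
(\ref{var}) holds for them, so (\ref{avg}) vanishes for each $g_j$. Its first
three terms clearly converge. For the last one we have, schematically,
$$
\int F\Ric=\int(-\Gamma\,\partial F+\Gamma\Gamma F)
$$
for all compactly supported $F\in C^0\cap W^{1,2}$. This holds for $g$ as well
as for $g_j$, as one sees by mollifying $F$. The right side converges, since
$F_3(g_j)\to F_3(g)$ in $C^0\cap W^{1,2}$ and $\Gamma_j\to\Gamma$ in $L^2$. So
(\ref{avg}) vanishes for $g$.
\end{proof}

The following lemma takes the place of the implicit function theorem.

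\begin{lemma}\label{lem:ift}
Let $\Theta(z_0)=0$, and let $\ell$ be a bounded linear functional on
$\R\times W^{1,p}$ such that
$$
\cA=(\cD(z_0),\ell):\R\times W^{1,p}\to W^{-1,p}\times\R
$$
is invertible. There are $\delta,\eps>0$ such that, for all real numbers
$|\sigma|,|\xi|<\eps$, exactly one $W^{2,p}$ graph $z$ with
$\|z-z_0\|_Y\le\delta$ satisfies
$$
\Theta(z)=\sigma,\qquad\ell(z-z_0)=\xi .
$$
The map $(\sigma,\xi)\mapsto z$ is continuous into $\R\times W^{2,p}$ and $C^1$
into $\R\times W^{1,p}$, with derivative $(\cD(z),\ell)^{-1}$.
\end{lemma}

\begin{proof}
Put $\nu=1/(4\|\cA^{-1}\|)$. Choose a ball $\cV$ about $z_0$ in
$\R\times W^{2,p}$ on which $\|\cD(z)-\cD(z_0)\|<\nu$. Smoothing the
coefficients of $\cD(z_0)$ gives an operator $\tilde\cD$, elliptic in $\beta$,
with $\|\tilde\cD-\cD(z_0)\|<\nu$. Any average of these operators, paired with
$\ell$, has an inverse of norm at most $2\|\cA^{-1}\|$. In particular, Lemma
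\ref{lem:mv} gives for $z,z'\in\cV$
\begin{align}\label{est}
\|z'-z\|_{\R\times W^{1,p}}\le C\big(&\|\Theta(z')-\Theta(z)\|_{W^{-1,p}}
\nonumber\\
&+|\ell(z'-z)|\big).
\end{align}

For $\kappa\in[0,1]$ and $w=(\tau,\beta)$, consider
\begin{equation}\label{hom}
(1-\kappa)\Theta(z_0+w)+\kappa\tilde\cD w=\sigma,\qquad\ell(w)=\xi .
\end{equation}
By (\ref{theta}) the first equation has the form
$$
(1-a_\kappa(w)\cdot\partial^2)\beta=F_\kappa(w)+\sigma .
$$
Here $a_\kappa(w)\in C^0$ is positive definite, $F_\kappa(w)\in L^p$, both are
continuous in $(\kappa,w)\in[0,1]\times Y$, and $F_\kappa(0)=0$. The operator on
the left is an isomorphism from $W^{2,p}$ to $L^p$ (Chapter 9 of \cite{GT}). Its
inverse is continuous in $(\kappa,w)$, and uniformly bounded for small $w$. So
(\ref{hom}) is the fixed point equation of
$$
\Phi(w)=\big(\tau-\ell(w)+\xi,\;
(1-a_\kappa(w)\cdot\partial^2)^{-1}(F_\kappa(w)+\sigma)\big).
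$$
For small $\delta$, $\Phi$ maps the ball $\|w\|_Y\le\delta$ continuously to a
bounded subset of $\R\times W^{2,p}$, so it is a compact map into $Y$. If
$|\sigma|,|\xi|\le\delta$, that subset shrinks to zero with $\delta$. We fix
$\delta$ so small that $z_0+\Phi(w)$ always lies in the concentric ball of half
the radius of $\cV$.

Take first $\sigma=\xi=0$. By Lemma \ref{lem:mv}, a fixed point satisfies
$$
\Big((1-\kappa)\int_0^1\cD(z_0+vw)\,dv+\kappa\tilde\cD\Big)w=0,
\qquad\ell(w)=0,
$$
and hence $w=0$. The Leray--Schauder degree of ${\rm id}-\Phi$ on the ball is
thus independent of $\kappa$. For $\kappa=1$ this map is linear and injective,
so the degree is $\pm1$. Now set $\kappa=0$. By compactness, ${\rm id}-\Phi$ is
bounded away from zero on the boundary sphere. The degree is therefore
unchanged for small $(\sigma,\xi)$, and a solution exists.

Uniqueness follows from (\ref{est}). Uniqueness and compactness give continuity
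of $z$ in $Y$, and $w=\Phi(w)$ improves this to $\R\times W^{2,p}$. For two
solutions, Lemma \ref{lem:mv} gives
$$
z'-z=\Big(\int_0^1\cD(z+v(z'-z))\,dv,\;\ell\Big)^{-1}
(\sigma'-\sigma,\xi'-\xi).
$$
The inverse tends in norm to $(\cD(z),\ell)^{-1}$ as
$(\sigma',\xi')\to(\sigma,\xi)$, which proves the last assertion.
\end{proof}

{\em Proof of Theorem \ref{thm1}.}
By Lemma \ref{lem:lin}, $L$ is invertible on $S$. Since $\theta=0$ there,
$\cD(z_0)(0,\beta)=L(b\beta)$, and multiplication by $b$ is an isomorphism of
$W^{1,p}$. So Lemma \ref{lem:ift} applies with $\ell(w)=\tau$. For $\sigma=0$ it
gives a unique MOTS $r=f(t,x)$ in each nearby $\Sigma_t$. The map
$t\mapsto f(t)$ is continuous into $W^{2,p}\subset C^1$ and $C^1$ into
$W^{1,p}\subset C^0$. Hence $f$ is a $C^1$ function of $(t,x)$, and its graph is
the horizon. Strict stability persists by Lemma \ref{lem:lin}(iii).
\hfill$\Box$

\medskip
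For smooth $g$, uniqueness identifies $\cH$ with the smooth horizon of
\cite{AMS05}. The barrier property proved there also survives. It shows that
the rough horizon is still a local boundary for outer trapped surfaces.

\begin{proposition}
A strictly stable MOTS $S$ as in Theorem \ref{thm1} has a neighbourhood $U$ in
$M$ foliated by graphs $S_{t,\sigma}\subset\Sigma_t$, $|t|,|\sigma|<\eps$, with
$\theta=\sigma$. Let $S'$ be a $W^{2,p}$ surface which separates the two ends of
$U\cap\Sigma_t$, oriented towards the outer end. If $\theta\le0$ on $S'$, then
$S'$ does not enter the exterior of $S_t$. If $\theta\ge0$, it does not enter
the interior.
\end{proposition}

The sign of $\theta$ is needed only where $S'$ is locally part of a graph from
$\cU$, and there $\theta$ is defined.

\begin{proof}
Lemma \ref{lem:ift} gives the graphs $f_{t,\sigma}$. They foliate a
neighbourhood of $S$, because $\partial_\sigma f=b^{-1}L^{-1}1>0$ at
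$t=\sigma=0$. Suppose that $\theta\le0$ on $S'$ and that the function $\sigma$
has a positive maximum $\sigma_*$ on $S'$, at a point over $x_*$. Near that
point $S'$ is an outward oriented graph $f_{t,\sigma_*}-\beta$, where
$\beta\ge0$ and both $\beta$ and $\partial\beta$ vanish at $x_*$. Cutting
$\beta$ off at a small scale makes it small in $C^1$, so this piece extends to a
graph in $\cU$. By Lemma \ref{lem:mv}, $P\beta\ge\sigma_*$ near $x_*$ for an
admissible $P$. Lemma \ref{lem:lin}(ii) forces $\beta\equiv0$ near $x_*$, which
contradicts $\sigma_*>0$. The other case is symmetric.
\end{proof}

The causal character is found as in \cite{AMS05,AMMS}, now that the linearized
equation and the maximum principle are available.

{\em Proof of Theorem \ref{thm2}.}
The energy condition passes to traces, so $W\ge0$ on every graph.

(i) Decompose the tangent vector $\partial_t+(\partial_tf)\partial_r$ as in
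(\ref{dec}). By Lemma \ref{lem:ift} and (\ref{var}), $L\psi=\alpha W$ on each
leaf. By Lemma \ref{lem:lin}(iii), $\psi\equiv0$ if $W\equiv0$, and $\psi>0$
otherwise. The vector $\alpha l+\psi m$ is tangent to $\cH$, is normal to the
leaf, and has squared length $\psi(2\alpha+\psi)$. This gives the causal
character. It follows that along $\cH$ the differential of $r-f(t,x)$ has one
strict sign on all future timelike vectors. A future timelike curve in the
domain of this function can thus cross $\cH$ in one direction only, and so meets
it at most once.

(ii) Let $L\phi=0$ with $\phi\ge0$, $\phi\not\equiv0$. Then $\phi>0$. Suppose
that $\cD(z_0)w=0$, that is, $L\psi=\alpha\tau W$. If $\tau\ne0$, the function
$\psi/\tau+c\phi$ with large $c$ shows that $L$ is positive, which contradicts
$L\phi=0$. So $\tau=0$. Lemma \ref{lem:lin}(ii), applied to
$\psi-\min(\psi/\phi)\,\phi$, then shows that $\psi$ is a multiple of $\phi$.
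The kernel of $\cD(z_0)$ is therefore spanned by $(0,\phi/b)$.

Take $\ell(w)=\int_S\beta$. Then $\cA$ is injective. It has index zero, since it
differs from $w\mapsto(L(b\beta),\tau)$ by an operator of finite rank. Lemma
\ref{lem:ift} gives a curve of MOTS $(t(\xi),f(\xi))$ with $t'(0)=0$ and
$\partial_\xi f(0)>0$. As before, these sweep out a $C^1$ hypersurface. It is
tangent to $\Sigma_0$ along $S$, and hence spacelike near $S$. \hfill$\Box$

\medskip
For the lifespan we need a rough version of the compactness theorem of
\cite{AM10}. Immersed surfaces are handled by pulling the metric back to a
tubular neighbourhood of a nearby smooth immersion. For metrics in $E^s$,
(\ref{trace}) and smooth approximation show that $\theta$ and the terms of $L$
other than $G(l,n)$ do not depend on the choice of $(r,x)$.

\begin{lemma}\label{lem:cpt}
Let $d=2$ and $s>3/2$, and let $g_j\to g$ in $E^s$ be vacuum metrics as in
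Theorem \ref{thm3}. Let $S_j\subset\mathcal K\cap\Sigma_{t_j}$ be immersed
$W^{2,p}$ MOTS of $g_j$ with $\lambda\ge\lambda_0>0$. Then a subsequence
converges in $W^{2,p}$, as graphs over a smooth immersion, to a strictly stable
immersed MOTS of $g$.
\end{lemma}

\begin{proof}
Put $\mu=\lambda_0/2$, and take $\phi>0$ on $S_j$ with $L\phi\ge\mu\phi$.
Following Galloway and Schoen \cite{GS}, we test this with $\eta^2/\phi$, where
$\eta\in W^{1,p}$, and use
$2\eta\,Z\cdot D\eta-\eta^2|Z|^2\le|D\eta|^2$ for $Z=D\log\phi-\zeta$. With the
measure of $h$, the result is
\begin{equation}\label{stab}
\int\big(\mu+\half|\chi|^2\big)\eta^2\le\int|D\eta|^2+\half R_h\eta^2 .
\end{equation}
The Gauss--Bonnet theorem extends to $W^{1,p}$ metrics by approximation. So
$\eta=1$ bounds the area of $S_j$ by $4\pi/\mu$.

About each point $o\in S_j$, use normal coordinates of a fixed smooth metric on
$\Sigma$, with the Euclidean structure given by $g_j(o)$. Fix a small number
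$\eps_0$ depending only on $p$. Let $\rho_j>0$ be the supremum of those radii,
below a small fixed bound, for which $S_j$ is about every point a graph of slope
at most $\eps_0$ over the disc of that radius in its tangent plane. We claim
that $\inf\rho_j>0$.

Suppose that $\rho_j\to0$. Choose $o_j$ at which the graph property fails for
the radius $2\rho_j$, and magnify by $1/\rho_j$ about $o_j$. Along a
subsequence, the magnified metrics tend locally uniformly to a constant metric.
By (\ref{trace}), their first derivatives have $L^p$ norm $O(\rho_j^{1-2/p})$ on
each of the unit graphs. These graphs solve $a\cdot\partial^2f=e$, where $a$ is
close to the identity and $e\to0$ in $L^p$. The interior $L^p$ estimate
\cite{GT} bounds them in $W^{2,p}_{\rm loc}$, so a subsequence converges in
$C^1_{\rm loc}$. The same estimate, applied to the difference from the limit,
gives convergence in $W^{2,p}_{\rm loc}$. Patching the graphs as in \cite{La}
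and taking a diagonal subsequence, we obtain a complete two-sided minimal
immersion in $\R^3$.

The induced metrics converge in $W^{1,p}_{\rm loc}$ and $R_h$ has divergence
form, so (\ref{stab}), without the term in $\mu$, passes to the limit. There
$\chi$ is the second fundamental form and $R_h=-|\chi|^2$. Hence
$\int|\chi|^2\eta^2\le\int|D\eta|^2$ for compactly supported $\eta$, and the
limit is stable. A complete two-sided stable minimal surface in $\R^3$ is a
plane \cite{FCS}. This contradicts the choice of $o_j$ and proves the claim.

By the claim and the area bound, each $S_j$ is covered by a bounded number of
graphs of a fixed size, which the same estimate bounds in $W^{2,p}$. Patching
again, we find a subsequence for which $t_j$ converges and the $S_j$ are graphs
$f_j\to f$ in $C^1$ over one smooth immersion. In the equation
$(1-a_j\cdot\partial^2)f_j=f_j-e_j$, the $a_j$ converge uniformly and the right
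sides converge in $L^p$. So $f_j\to f$ in $W^{2,p}$, the limit is a MOTS, and
$L_j\to L$ in norm.

By Lemma \ref{lem:lin}(iii) there are $\phi_j>0$, of norm one in $W^{1,p}$, for
which $(L_j-\mu)\phi_j$ is a positive constant. These constants are bounded and
$L-\mu$ is Fredholm, so a subsequence of the $\phi_j$ converges in $W^{1,p}$.
The limit satisfies $\phi\ge0$, $\phi\not\equiv0$ and $L\phi\ge\mu\phi$. Thus
$L$ is positive.
\end{proof}

{\em Proof of Theorem \ref{thm3}.}
(i) We return to the proof of Lemma \ref{lem:ift}, with $\ell(w)=\tau$ and
$\kappa=\sigma=0$. Take $\cV$ so small that all admissible operators within a
fixed distance of the $L(z)$, $z\in\cV$, are positive. Now replace $g$ by
$\hat g$. Both Ricci tensors vanish. So by (\ref{trace}), $L$ and $\cD$ change
by $O(\|\hat g-g\|_s)$ uniformly on $\cV$. The map $\Phi$ changes by the same
order in $\R\times W^{2,p}$, uniformly on its domain. For small $|t|$ and
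$\|\hat g-g\|_s$ the degree is therefore still $\pm1$, the fixed points lie in
$\cV$, and (\ref{est}) holds for $\hat g$ too. As before we obtain a horizon
$\hat f$ with strictly stable leaves, unique in the ball of radius $\delta$.
Since $\Theta_{\hat g}(t,\hat f)=0=\Theta_g(t,f)$, the estimate (\ref{est}) for
$g$ gives
$$
\|\hat f-f\|_{W^{1,p}}\le C\|(\Theta_g-\Theta_{\hat g})(t,\hat f)\|_{L^p}
\le C'\|\hat g-g\|_s .
$$

(ii) If there is no such $T$, there are metrics $g_j\to g$ and MOTS $S_j$ as in
Lemma \ref{lem:cpt} whose lifespans tend to zero. Apply (i) to the limit of a
subsequence. For large $j$ it gives horizons of $g_j$ on a fixed interval about
$\lim t_j$. By uniqueness they contain $S_j$, which is a contradiction.
\hfill$\Box$

\medskip
We turn to the two examples, both with $d=2$. The first shows that the gain from
$5/2$ to $3/2$ depends on the hypothesis on $\Ric$. Points have zero capacity in
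$H^{1/2}(\R)$. So for $j\ge2$ there are smooth functions $u_j\ge0$, supported in
$[2^{-j},2^{-j}+2^{-j^2}]$, with $\max u_j=1/5$ and
$\|u_j\|_{H^{1/2}}\le2^{-j}$. Define $\omega(r)$ by $\omega''=\sum u_j$ and
$\omega=0$ for $r\le0$. Near $t=r=0$, put
$$
g=-dt^2+dr^2+R^2d\Omega^2,\quad R=1+\frac{r^2-2t^2}{20}-\omega(r).
$$
This metric lies in $E^{5/2}\cap C^{1,1}$. Its Einstein tensor is diagonal. Up
to terms which tend to zero with $(t,r)$, the energy density is
$\frac45+2\omega''$, the radial pressure is $-\frac35$ and the tangential
pressure is $\frac3{10}-\omega''$. So the dominant energy condition holds. The
sphere $S=\{t=r=0\}$ is a MOTS. As $\omega'=O(r^N)$ for every $N$, the variation
of $\theta$ at $S$ exists and is given by $L=-\Delta+\frac15$. Thus $S$ is
strictly stable.

With derivatives taken on the unit sphere, a graph satisfies
$$
R^2\Theta=-\dv\frac{\partial f}{\sqrt{1+|\partial f|^2/R^2}}
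+F(t,f)+O(|\partial f|^2),
$$
where $F=2R(\partial_tR+\partial_rR)$ obeys $\partial_rF\ge-1$. Multiply by
$f-\bar f$, where $\bar f$ is the mean of $f$, and integrate. Since
$\int(f-\bar f)^2\le\frac12\int|\partial f|^2$, every MOTS which is $C^1$ close
to $S$ has constant $f$. These MOTS are the spheres with
$t=r/2-5\omega'(r)$. This function of $r$ is decreasing near the maximum of each
$u_j$, and so has no continuous right inverse through $0$ on any interval
$[0,\eps)$. Hence no family of MOTS $S_t\subset\Sigma_t$, continuous in $C^1$,
starts at $S$. The tube of spheres turns backward in time infinitely often. If
we keep only one $u_j$, we get smooth metrics which converge in $E^{5/2}$,
satisfy the dominant energy condition and have $\lambda=1/5$, while the
lifespans tend to zero. So Theorem \ref{thm3} fails under these assumptions too.

The second example concerns $s=3/2$. Take the Schwarzschild metric with its
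ingoing Kerr--Schild foliation. Use stationary spatial coordinates $y$, centred
at a point of the horizon, in which the horizon is $\{y_3=0\}$. Let
$\Xi=y_1\sin\log\log(1/|y|)$, cut off outside a small ball. Then $\partial\Xi$
is bounded and $\partial^k\Xi=O(|y|^{1-k}/|\log|y||)$ for $k=2,3$. Hence
$\partial\Xi$ lies in the algebra $W^{2,3/2}\cap L^\infty\subset H^{3/2}$. For
small $t$, pull the metric back by $y_3\mapsto y_3+t\,\Xi(y)$. The result is a
bounded vacuum metric in $E^{3/2}$ which induces the original smooth data on
$\Sigma_0$. For $t\ne0$, the leaf $\{y_3+t\,\Xi=0\}$ of its horizon has no
tangent plane at $y=0$. This is a coordinate effect, but it shows that Theorem
\ref{thm1} as stated does not extend to the scaling exponent.

Some questions remain open. We have taken the spacetime as given and make no
claim about the Cauchy problem for $s<2$. Null foliations, which are allowed in
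\cite{AMS08}, have not been treated, and neither have wave fronts tangent to
$S$. It would also be interesting to know whether a weaker form of the horizon
persists in the scale invariant space $B^{3/2}_{2,1}$ of \cite{LM}. There the
connection has $L^2$ traces, and the lower order terms of (\ref{adm}) become
critical.

\end{document}
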